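# The symmetrized determinant in $O(n^{\sqrt{8r}+1})$ operations, and a disproof of Barvinok's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok showed that the symmetrized determinant of an $n\times n$ matrix over a fixed $r$-dimensional associative algebra can be computed with $O(n^{r+3})$ operations. We reduce this to $O(n^{\sqrt{8r}+1})$ for every algebra, and from $O(n^{d^2+3})$ to $O(n^{2d+1})$ for the algebra of $d\times d$ matrices. The leading terms $\sqrt{8r}$ and $2d$ are optimal. This holds unconditionally for formulas of the kind used by both algorithms, and for all algorithms under the Strong Exponential Time Hypothesis. We also determine the exponential-scale behaviour of Barvinok's permanent estimator on every input, and deduce that his conjecture on its accuracy is false.

## 1. Introduction

Let $\mathcal A$ be an associative algebra of dimension $r\ge1$ over a field $F$ of characteristic $0$. The *symmetrized determinant* of an $n\times n$ matrix $B=(b_{ij})$ over $\mathcal A$ is
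$$\operatorname{sdet}B=\frac1{n!}\sum_{\sigma,\tau\in S_n}(\operatorname{sgn}\sigma)(\operatorname{sgn}\tau)\,b_{\sigma(1)\tau(1)}\cdots b_{\sigma(n)\tau(n)}.$$

### Previous results

Barvinok [B00, Theorem 3.6] computes $\operatorname{sdet}B$ with $O(n^{r+3})$ arithmetic operations for fixed $r$. This is still the bound quoted in 2026 by Agarwal, Bläser and Gupta [ABG]. I know of no earlier bound with exponent $o(r)$, even for matrix algebras. When $r$ grows polynomially with $n$, the problem is #P-hard [AS, ABG].

Barvinok introduced $\operatorname{sdet}$ to estimate the permanent of a non-negative matrix $A=(a_{ij})$. Let $U_{ij}$ be independent $d\times d$ matrices with independent standard real Gaussian entries. With the Frobenius norm, put
$$Q(A)=\bigl\|\operatorname{sdet}(\sqrt{a_{ij}}\,U_{ij})\bigr\|^2,\qquad \alpha=Q(A)/Q(I).$$
He conjectured [B00, §5] that there are constants $\gamma_d\to1$ such that, for every $\varepsilon>0$,
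$$(\gamma_d-\varepsilon)^n\operatorname{per}A\le\alpha\le(\gamma_d+\varepsilon)^n\operatorname{per}A \tag{1}$$
with probability tending to $1$ as $n\to\infty$, uniformly in $A$.

Moore and Russell [MR], working with complex entries, refuted a stronger statement about the variance and explicitly left the conjecture open. The permanent itself has a randomized approximation scheme by other methods [JSV].

### New results

Fix a basis $e_1,\dots,e_r$ of $\mathcal A$, write $B=\sum B_ke_k$ with scalar matrices $B_k$, and set
$$p_B(t)=\det(t_1B_1+\dots+t_rB_r).$$
A *determinantal formula* for size $n$ is an identity
$$\operatorname{sdet}B=\sum_l c_l\,(\partial_{w_l}^{\,j_l}p_B)(t^{(l)}),$$
valid for all $n\times n$ matrices $B$. Here $\partial_w$ is a directional derivative, and $c_l\in\mathcal A\otimes\overline F$ and $w_l,t^{(l)}\in\overline F^{\,r}$ do not depend on $B$. The *length* of the formula is $\sum_l(j_l+1)$. Barvinok's algorithm evaluates such a formula, of length $O(n^r)$.

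**Theorem 1.** For every fixed $\mathcal A$ there is an integer $1\le M<\sqrt{2r}$ such that $\operatorname{sdet}B$ can be computed deterministically with
$$O(n^{2M+1})\subseteq O\bigl(n^{\sqrt{8r}+1}\bigr)$$
arithmetic operations and zero tests in $F$, through a determinantal formula of length $O(n^{2M-2})$. For $\mathcal A=\operatorname{Mat}(d,F)$ one can take $M=d$.

The algorithm uses finitely many precomputed constants that depend only on $\mathcal A$. Since $2M+1<\sqrt{8r}+1\le r+3$, the exponent improves for every $r$.

Let $\mathcal B_{s,d}$ be the algebra of rational block upper triangular matrices with $s$ diagonal blocks of size $d$. Its dimension is $d^2s(s+1)/2$, and $\mathcal B_{1,d}=\operatorname{Mat}(d,\mathbb Q)$. The Strong Exponential Time Hypothesis (SETH) [IP] says that there is no $\delta>0$ such that CNF-satisfiability on $\nu$ variables is decidable in time $O(2^{(1-\delta)\nu})$ for every fixed clause width.

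**Theorem 2.** Fix $s\ge1$ and $d\ge2$.

**(a)** Every determinantal formula over $\mathcal B_{s,d}$ has length $\Omega(n^{2s(d-1)})$. In particular, the minimum length for $\operatorname{Mat}(d,\mathbb Q)$ is $\Theta(n^{2d-2})$.

**(b)** Let $\beta\ge2$. Suppose that $n!\operatorname{sdet}B$ over $\mathcal B_{s,d}$ can be computed in time $O(n^\beta)$ when all coordinates are integers in $[0,n^2]$. Then the satisfying assignments of any Boolean formula $\varphi$ on $\nu$ variables can be counted in time
$$2^{\nu(s+\beta)/(2s(d-1))}\,|\varphi|^{O(1)}.$$
Thus SETH implies $\beta\ge s(2d-3)$.

**(c)** For every $r$ there is an $r$-dimensional algebra over $\mathbb Q$ for which the exponent of the formula length is at least $\sqrt{8r}-O(r^{1/4})$. Under SETH the same holds for the exponent of the running time.

For the estimator, let $g_{ij}$ be independent standard complex Gaussians, with $\mathbb E|g_{ij}|^2=1$. Define
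$$Q_0(A)=|\det(\sqrt{a_{ij}}\,g_{ij})|^2,\qquad \Lambda(A)=\mathbb E\log Q_0(A).$$
Let $\gamma=0.577\ldots$ be Euler's constant.

**Theorem 3.** There are absolute constants $c,C>0$ such that, for $2\le d\le n$, $0<\varepsilon\le1$ and every non-negative $A$ with $\operatorname{per}A>0$,
$$\Pr\bigl\{|\log Q(A)-\Lambda(A)|\ge\varepsilon n\bigr\}\le n^{Cd}e^{-c\varepsilon^2n}. \tag{2}$$
If $2\le d=o(n/\log n)$ and $\varepsilon$ is fixed, then
$$e^{-\varepsilon n}\le \alpha/\operatorname{per}A\le e^{(\gamma+\varepsilon)n}$$
with probability tending to $1$, uniformly in $A$. For the all-ones matrix,
$$(\alpha/\operatorname{per}A)^{1/n}\longrightarrow e^\gamma=1.781\ldots\quad\text{in probability}.$$

So the upper bound in (1) requires $\gamma_d\ge e^\gamma$ for every $d\ge2$, and the conjecture is false. Since $\alpha=1$ for $A=I$, no rescaling repairs it.

### Sources of the methods

Differential pairings were used algorithmically in [B96, BP]. For matrix algebras, our integral representation is a version of Nelson's formula for the Weyl calculus [N, J]. Lemma 4 concerns the $\mathcal D$-modules described by Raicu [R] and uses a Cayley–Capelli identity (see [FK]); we give a direct proof. Alternating products of simple components and the radical are a standard tool in the theory of polynomial identities [GZ]. The row-by-row martingale method of Section 5 comes from [B99].

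## 2. A generating function

Adjoin a unit $1$ to $\mathcal A$ and let $x=\sum x_ke_k$, where the $x_k$ are commuting variables. For a polynomial $p(t)$ and a power series $f(x)$, put $\langle p,f\rangle=(p(\partial)f)(0)$. Then $\langle t^a,x^b\rangle=a!\,\delta_{ab}$. Hence, for polynomials $N$ and $P$,
$$\langle p,\;N\cdot P(\partial)f\rangle=\langle P\cdot N(\partial)p,\;f\rangle. \tag{3}$$

Define $W(p)=\langle p,(1-x)^{-1}\rangle$. Differentiating $x^n$ gives
$$W(t_{i_1}\cdots t_{i_n})=\sum_{\sigma\in S_n}e_{i_{\sigma(1)}}\cdots e_{i_{\sigma(n)}}. \tag{4}$$
Applying this, by multilinearity, to each term of the Leibniz expansion of $p_B$ gives
$$n!\operatorname{sdet}B=W(p_B). \tag{5}$$

We also need a Gaussian integral. Let $Z$ be a $d\times m$ matrix of independent standard complex Gaussians. For small Hermitian $X$, write $Y=(I-X)^{-1}=LL^*$ with $L$ lower triangular. The substitution $Z\mapsto LZ$ shows that, for every polynomial $P$,
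$$\mathbb E\bigl[P(ZZ^*)e^{\operatorname{tr}(XZZ^*)}\bigr]=(\det Y)^m\,\mathbb E\,P(LZZ^*L^*). \tag{6}$$
In particular $\mathbb E\,e^{\operatorname{tr}(XZZ^*)}=\det(I-X)^{-m}$, and by analyticity this holds for all small complex $X$. Since $ZZ^*$ and its transpose have the same law,
$$\langle p,\det(I-X)^{-m}\rangle=\mathbb E\,p(ZZ^*). \tag{7}$$

The right side is an algebraic expression. For $d\times m$ matrices of variables $U,V$, it equals $\sum_a a!\,[U^aV^a]\,p(UV^{\mathsf T})$, where square brackets denote a coefficient. In this form (7) holds over every field of characteristic $0$.

## 3. Proof of Theorem 1

Formula (7) replaces $d^2$ variables by $2dm$ variables. We express $(1-x)^{-1}$ through series of this kind with small $m$.

### 3.1. Polynomials in a resolvent

Let $X$ be a $d\times d$ matrix of variables, and put $H=I-X$ and $Y=H^{-1}$.

**Lemma 4.** If $k<(m+1)^2$, then every polynomial of degree at most $k$ in the entries of $Y$ is a finite sum of expressions
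$$N(X)\cdot P(\partial)\det(I-X)^{-m},$$
where $N$ and $P$ are polynomials.

*Proof.* It suffices to work over $\mathbb C$. Indeed, a series with rational coefficients that lies in the complex span of such series lies in their rational span.

Let $\mathcal D$ be the span of the displayed rational functions. It is invariant under the substitutions $H\mapsto gHh$ with $g,h\in GL_d$. So $\{f:f(Y)\in\mathcal D\}$ is a $GL_d\times GL_d$-submodule of the polynomial ring.

Let $\Delta_c$ be the leading principal minor of order $c$, with $\Delta_0=1$. By the Cauchy decomposition [H, §2], the forms of degree $j$ on $d\times d$ matrices are generated as a $GL_d\times GL_d$-module by the highest weight vectors
$$f=\Delta_{c_1}\Delta_{c_2}\cdots,\qquad d\ge c_1\ge c_2\ge\dots\ge0,\qquad \sum c_i=j.$$
It is enough to treat these $f$ for $j\le k$. Since $j<(m+1)^2$, we have $c_i\le m$ for all $i>m$.

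Put $P=\prod_{i>m}\Delta_{c_i}$. Then $\kappa=\mathbb E\,P(ZZ^*)>0$, because principal minors of $ZZ^*$ of order at most $m$ are almost surely positive. For lower triangular $L$ we have $\Delta_c(LTL^*)=\Delta_c(LL^*)\Delta_c(T)$. Also $P$ is invariant under transposition. So (6) gives
$$P(\partial)\det(I-X)^{-m}=\kappa\,(\det Y)^mP(Y),$$
first for small Hermitian $X$ and hence identically.

By Jacobi's identity, $\Delta_c(Y)$ equals $\det Y$ times the complementary principal minor of $H$. This includes the case $c=0$. Applying it to the first $m$ factors of $f$ gives
$$f(Y)=N(X)(\det Y)^mP(Y)$$
for a polynomial $N$. Thus $f(Y)\in\mathcal D$. ∎

### 3.2. A dimension bound

Pass to a finite extension $K$ of $F$ that splits $\mathcal A$ modulo its radical. An operation in $K$ costs $O(1)$ operations in $F$. By the Wedderburn–Malcev theorem, over $K$ we have
$$\mathcal A=S_1\oplus\dots\oplus S_q\oplus J,$$
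where $J$ is a nilpotent ideal, $S_i\cong\operatorname{Mat}(d_i,K)$, and $S_iS_j=0$ for $i\ne j$.

Let $\epsilon_i$ be the identity of $S_i$. Put $\epsilon_0=1-\sum_{i\ge1}\epsilon_i$ and $S_0=K\epsilon_0$.

**Lemma 5.** Suppose $S_{i_1}JS_{i_2}J\cdots JS_{i_\ell}\ne0$. Let $k_i$ be the number of occurrences of $i$ among $i_1,\dots,i_\ell$. Then
$$\sum_{i\ge1}d_i\sqrt{k_i}<\sqrt{2r}.$$

*Proof.* Let $f_i$ be the $(1,1)$ matrix unit of $S_i$, with $f_0=\epsilon_0$. Since $S_i=S_if_iS_i$, there are elements $w_a\in f_{i_a}Jf_{i_{a+1}}$ with $f_{i_1}w_1\cdots w_{\ell-1}\neq0$. For $a\le b$, set
$$w_{ab}=f_{i_a}w_a\cdots w_{b-1}.$$
This element is nonzero and satisfies $w_{ab}=f_{i_a}w_{ab}f_{i_b}$.

For fixed $a$, the elements $w_{ab}$ with $b\ge a$ are linearly independent. Indeed, a nontrivial relation with least index $b$ reads $w_{ab}(c+u)=0$ with $c\in K^\times$ and $u\in J$, and $c+u$ is invertible. In the same way, for fixed $b$ the elements $w_{ab}$ with $a\le b$ are independent.

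For $i,j\ge1$ let $c_{ij}=\dim f_i\mathcal Af_j$, so that $\dim\epsilon_i\mathcal A\epsilon_j=d_id_jc_{ij}$. Taking $a$ to be the first occurrence of $i$ shows that $c_{ii}\ge k_i$.

Suppose that $i\ne j$ both occur, and fix one occurrence of $i$. The later occurrences of $j$ give independent elements of $f_i\mathcal Af_j$. The earlier ones give independent elements of $f_j\mathcal Af_i$. So $c_{ij}+c_{ji}\ge k_j$, and by symmetry
$$c_{ij}+c_{ji}\ge\max(k_i,k_j)\ge\sqrt{k_ik_j}.$$
Therefore
$$r\ge\sum_{i,j\ge1}d_id_jc_{ij}\ge\frac12\Bigl(\sum_{i\ge1} d_i\sqrt{k_i}\Bigr)^2+\frac12\sum_{i\ge1}d_i^2k_i.$$
The last sum is positive unless all $k_i$ with $i\ge1$ vanish, in which case the lemma is trivial. ∎

### 3.3. The algorithm

Use a basis consisting of the matrix units of the $S_i$ and a basis of $J$. Changing the input to this basis costs $O(n^2)$ operations.

**Preprocessing.** Write $x=X_1+\dots+X_q+\xi$, where $\xi$ is the radical part. Let $Y_i=(\epsilon_i-X_i)^{-1}$, computed in $S_i$, and let $Y_0=\epsilon_0$. Then $(1-\sum X_i)^{-1}=\sum_{i\ge0}Y_i$, and so
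$$(1-x)^{-1}=\sum_{\ell\ge1}\ \sum_{i_1,\dots,i_\ell}Y_{i_1}\xi Y_{i_2}\xi\cdots\xi Y_{i_\ell}. \tag{8}$$
The sum is finite because $J$ is nilpotent. Terms involving only the index $0$ are polynomials of bounded degree. They contribute nothing to (5) for large $n$, and we discard them.

Consider a remaining nonzero term, and put $m_i=\lfloor\sqrt{k_i}\rfloor$. By Lemma 5,
$$1\le M':=\sum_{i\ge1}d_im_i<\sqrt{2r}.$$
Each coordinate of the term is a sum of products. Each product consists of a polynomial in $\xi$ and, for every $i\ge1$, a form of degree $k_i$ in $Y_i$. The matrices $X_i$ involve disjoint sets of variables. So Lemma 4 writes each coordinate as a finite sum of series
$$N(x)\cdot P(\partial)\prod_{i\ge1}\det(I-X_i)^{-m_i}. \tag{9}$$
We may take $P$ homogeneous. Since powers of linear forms span all polynomials in characteristic $0$, we may take $N$ to be a power of a linear form. All these data depend only on $\mathcal A$.

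**Reduction to coefficients.** By (5), it remains to pair $p_B$ with $O(1)$ series of the form (9). Put $h=P\cdot N(\partial)p_B$, a form of degree $D=n+O(1)$. Define
$$G(U,V)=h(U_1V_1^{\mathsf T},\dots,U_qV_q^{\mathsf T},0),$$
where $U_i,V_i$ are $d_i\times m_i$ matrices of variables and the radical coordinates are set to $0$. By (3) and (7), the required pairing is
$$\sum_a a!\,[U^aV^a]\,G. \tag{10}$$

The polynomial $G$ is homogeneous of degree $D$ in each of two groups of $M'$ variables. Setting one variable of each group equal to $1$ therefore loses no information. All coefficients of $G$ can then be recovered from its values on $\{0,\dots,D\}^{2M'-2}$. Interpolating one variable at a time costs $O(n^{2M'-1}+n^3)$ operations.

**Evaluation.** One value of $G$ costs $O(n^3)$ operations. Indeed, $N(\partial)=\partial_w^{\,j}$ with $j=O(1)$, and
$$(\partial_w^{\,j}p_B)(t)=j!\,[\tau^j]\det\Bigl(\sum_k(t_k+\tau w_k)B_k\Bigr).$$
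Compute this determinant by Gaussian elimination over $K[\tau]/(\tau^{j+1})$. In each column, choose among the remaining rows a pivot of least $\tau$-adic order. It divides the other remaining entries of that column. If all these entries vanish, the determinant is $0$.

So (10) costs $O(n^{2M'+1})$ operations. It is a fixed linear combination of $O(n^{2M'-2})$ values of $\partial_w^{\,j}p_B$. Let $M$ be the largest $M'$ that occurs, or $1$ if none occurs.

For $\operatorname{Mat}(d,F)$, the only remaining term of (8) is $Y_1$. Then $m_1=1$ and $M=d$. ∎

**Bit complexity.** Over $\mathbb Q$, for integer inputs of $O(\log n)$ bits, replace elimination by Berkowitz's division-free algorithm [Be]. All numbers then have $O(n\log n)$ bits. The bit complexity is thus $O(n^{2M+C})$ for an absolute constant $C$. So Theorems 1 and 2(b) have matching leading terms in the same model.

## 4. Proof of Theorem 2

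### 4.1. Counting walks

Index the rows of block $j$ by $(j,0),\dots,(j,d-1)$, and use matrix units as the basis. View each matrix unit as a directed edge. We use only the following edges and their $t$-variables:

- $y_{ja}$ for $(j,0)\to(j,a)$ and $z_{ja}$ for $(j,a)\to(j,0)$, where $1\le j\le s$ and $1\le a<d$;
- $u$ for the loop at $(1,0)$;
- $v_j$ for $(j,0)\to(j+1,0)$, where $j<s$.

There are $k=2s(d-1)$ variables $y,z$ in total. For a form $f(u,y,z)$ of positive degree, let $\Phi(f)$ be the entry of $W(v_1\cdots v_{s-1}f)$ in row $(1,0)$ and column $(s,0)$.

By (4), the value of $\Phi$ on a monomial counts the orderings of its labelled edges, together with the $v_j$, that form a walk from $(1,0)$ to $(s,0)$. Such an ordering matches each copy of $y_{ja}$ with the copy of $z_{ja}$ that follows it. It then orders these excursions within each block, together with the loops in block $1$. Writing $b_j=\sum_ac_{ja}$, we get
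$$\Phi(u^\ell y^cz^{c'})=\delta_{cc'}\;c!\,(\ell+b_1)!\,b_2!\cdots b_s!. \tag{11}$$

### 4.2. Part (a)

Let $\rho_j$ be exponential variables of mean $1$ and let $\zeta_{ja}$ be standard complex Gaussians, all independent. Put $\eta_{ja}=\sqrt{\rho_j}\,\zeta_{ja}$. Then (11) says that
$$\Phi(f)=\mathbb E\,f(\rho_1,\eta,\bar\eta).$$

Let $m=n-s+1$ and $h=\lfloor m/2\rfloor$. On complex forms of degree $h$ in $u,y,z$, consider the bilinear form
$$(f,g)\mapsto\Phi(u^{m-2h}fg).$$
For $f\neq0$, take $g(u,y,z)=\bar f(u,z,y)$, where the bar conjugates coefficients. The value is then $\mathbb E\bigl[\rho_1^{m-2h}|f(\rho_1,\eta,\bar\eta)|^2\bigr]>0$. So the form is nondegenerate, of rank $\binom{h+k}{k}=\Omega(n^k)$.

Every monomial of degree $n$ equals $p_B$ for a diagonal $B$. Hence a determinantal formula represents $W/n!$ on all forms of degree $n$. By the Leibniz rule, a term of order $j$ contributes rank at most $j+1$ to the bilinear form. The length is therefore at least $\binom{h+k}{k}$. ∎

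### 4.3. Part (b)

Define
$$\Gamma(f)=\sum_c c!\,[y^cz^c]f.$$
On monomials this functional factors over the pairs $(y_{ja},z_{ja})$. We work modulo a prime $P$ with $m<P\le2^km$, where $m$ is the matrix size chosen in Step 3.

**Step 1: computing $\Gamma$ of a determinant.** Let $C(y,z)$ be an $m\times m$ matrix of affine linear forms over $\mathbb F_P$. For $\theta\in\{0,\dots,m\}^s$, replace $y_{ja}$ by $\theta_jy_{ja}$, homogenize with $u$, and append the diagonal entries $v_1,\dots,v_{s-1}$. Lift the coefficients to $\{0,\dots,P-1\}$ and replace the variables by their matrix units. This gives a matrix $B$ of size $n=m+s-1$, whose coordinates lie in $[0,n^2]$ when $m$ is large.

By (5) and (11), one entry of $n!\operatorname{sdet}B$ is congruent modulo $P$ to
$$\sum_{b}\theta^b\,(m-2|b|+b_1)!\,b_2!\cdots b_s!\sum_{c:\ \sum_ac_{ja}=b_j\ \forall j}c!\,[y^cz^c]\det C,$$
where $|b|=\sum b_j\le m/2$. The factorials are invertible modulo $P$. Interpolation in $\theta$ recovers every inner sum, and hence $\Gamma(\det C)$. As $\beta\ge2$, this takes time $O(m^{s+\beta})$ up to logarithmic factors.

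**Step 2: turning $\Gamma$ into a sum over a grid.** For one pair of variables, consider the complex Hermite polynomials
$$H_{ab}=e^{-\partial_y\partial_z}y^az^b=\sum_j(-1)^jj!\binom aj\binom bjy^{a-j}z^{b-j}.$$
Over $\mathbb Q$ we have $\Gamma(f)=(e^{\partial_y\partial_z}f)(0)$. The factorization
$$e^{(\partial_y+\partial_{y'})(\partial_z+\partial_{z'})}=e^{\partial_y\partial_{z'}+\partial_z\partial_{y'}}\,e^{\partial_y\partial_z}\,e^{\partial_{y'}\partial_{z'}}$$
then gives the integer identity $\Gamma(H_{ab}H_{b'a'})=a!\,b!\,\delta_{aa'}\delta_{bb'}$.

Let $N\le L<P$, and let $\Sigma(f)$ be the sum of $f$ over $\{0,\dots,N-1\}^2$. Over $\mathbb F_P$, define
$$w=\sum_{a,b\le L}\frac{\Sigma(H_{ab})}{a!\,b!}\,H_{ba}.$$
The $H_{ab}$ with $a,b\le L$ form a basis of the polynomials of degree at most $L$ in each variable. So $\Gamma(fw)=\Sigma(f)$ for all such $f$. After tabulating power sums and factorials, the coefficients of $w$ can be computed with $O(L^3)$ field operations.

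**Step 3: encoding a formula.** Write $\varphi$ with AND and NOT gates. By adding fewer than $k$ dummy variables, assume that $k$ divides $\nu$. Put $N=2^{\nu/k}$ and $L=N|\varphi|$. Split the Boolean variables into $k$ equal groups, and encode each group by the binary digits of one of the variables $y_{ja},z_{ja}\in\{0,\dots,N-1\}$.

Each digit is given by a univariate polynomial of degree less than $N$ over $\mathbb F_P$, found by interpolation. Substitute these polynomials into $\varphi$, replacing AND by multiplication and NOT by $g\mapsto1-g$. The resulting polynomial $f$ has degree at most $L$ in each variable. By Step 2,
$$\Gamma\Bigl(f\prod_{j,a}w(y_{ja},z_{ja})\Bigr)\equiv\#\{\text{satisfying assignments of }\varphi\}\pmod P. \tag{12}$$

We write the polynomial in (12) as a small determinant, following Valiant [V]. Consider acyclic digraphs with affine linear edge weights. Such a graph represents the sum of the weights of its paths from source to sink.

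A bivariate polynomial $\sum_{i,j\le L}w_{ij}y^iz^j$ is represented with $2L+2$ vertices. Take a chain of $y$-edges leaving the source and a chain of $z$-edges entering the sink, and join them by edges of weights $w_{ij}$. Likewise each digit polynomial is represented with $O(N)$ vertices. Products and sums correspond to series and parallel composition. So the polynomial in (12) is represented with $O(L)$ vertices.

If $G$ is the weighted adjacency matrix, the path sum is an entry of $(I-G)^{-1}$. Since $\det(I-G)=1$, this entry is a cofactor of $I-G$. After padding, we obtain a determinant of size $m$ with $L\le m=O(L)$, and $m$ does not depend on $P$.

By Bertrand's postulate there are $k$ distinct primes in $(m,2^km]$. Their product exceeds $N^k=2^\nu$. Step 1 and the Chinese remainder theorem therefore give the exact count in time $N^{s+\beta}|\varphi|^{O(1)}$, as claimed.

If $\beta<s(2d-3)$, then $(s+\beta)/k<1$, which contradicts SETH. ∎

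### 4.4. Part (c)

We may assume $r$ is large. Choose the largest $d$ with $d^3(d+1)/2\le r$, and pad $\mathcal B_{d,d}$ to dimension $r$ with direct summands $\mathbb Q$. Then $d\le(2r)^{1/4}$ and $\sqrt{8r}<2(d+2)^2$. By (a) and (b), both exponents are at least
$$d(2d-3)\ge\sqrt{8r}-11d-8. \qquad ∎$$

## 5. Proof of Theorem 3

Write $B=(\sqrt{a_{ij}}\,U_{ij})$, and abbreviate $Q=Q(A)$, $Q_0=Q_0(A)$ and $\Lambda=\Lambda(A)$.

**Lemma 6.** Let $R\not\equiv0$ be a polynomial in $n$ independent standard real Gaussian vectors. Suppose it is a positive semidefinite quadratic form in each vector when the others are fixed. Then, for an absolute constant $C_0\ge4$ and all $|\lambda|\le1/8$,
$$\mathbb E\,R^\lambda\le\exp\bigl(\lambda\,\mathbb E\log R+C_0n\lambda^2\bigr).$$

*Proof.* First let $n=1$. After scaling, $R=\sum\mu_i\xi_i^2$, where the $\xi_i$ are independent standard Gaussians, $\mu_i\ge0$ and $\sum\mu_i=1$. Jensen's inequality gives
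$$\mathbb E R^{1/4}\le1,\qquad \mathbb E R^{-1/4}\le\mathbb E|\xi_1|^{-1/2}<\infty.$$
So for $T=\log R-\mathbb E\log R$, the expectation $\mathbb E e^{|T|/4}$ is bounded by an absolute constant. Hence
$$\mathbb E e^{\lambda T}\le1+\tfrac12\lambda^2\,\mathbb E\bigl[T^2e^{|T|/8}\bigr]\le e^{C_0\lambda^2}.$$

In general, $\log R$ is integrable because $R$ is a nonzero polynomial. Let $\mathcal F_i$ be generated by the first $i$ vectors, and let $\mathbb E_i$ integrate over the $i$-th vector only. The martingale differences of $\log R$ are
$$D_i=\mathbb E[\log R-\mathbb E_i\log R\mid\mathcal F_i].$$
Conditional Jensen and the case $n=1$ give $\mathbb E[e^{\lambda D_i}\mid\mathcal F_{i-1}]\le e^{C_0\lambda^2}$. Iterating over $i$ proves the lemma. ∎

Both $\det$ and $\operatorname{sdet}$ are linear in each row. So Lemma 6 applies to $Q_0$, and by the next lemma also to $Q$.

**Lemma 7.** We have $Q\not\equiv0$ and $\mathbb E\log Q\ge\Lambda$.

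*Proof.* Let $v=(1,\mathrm i,0,\dots,0)^{\mathsf T}/\sqrt2$, and let $\Pi=vv^*$, a projection. The real matrices $\sqrt2\operatorname{Re}\Pi$ and $\sqrt2\operatorname{Im}\Pi$ are orthonormal. Hence
$$U_{ij}=g_{ij}\Pi+\bar g_{ij}\bar\Pi+U'_{ij},$$
where the $g_{ij}$ are independent standard complex Gaussians, independent of the $U'_{ij}$.

For $|\zeta|=1$, let $B_\zeta$ be obtained by replacing every $g_{ij}$ by $\zeta g_{ij}$. It has the same law as $B$. The function
$$\phi(\zeta)=v^*(\operatorname{sdet}B_\zeta)v$$
is a Laurent polynomial with no power above $\zeta^n$. Since $\Pi^n=\Pi$, its coefficient of $\zeta^n$ is $\det(\sqrt{a_{ij}}\,g_{ij})$, which is almost surely nonzero.

By Jensen's formula, the average of $\log|\phi|^2$ over the unit circle is at least $\log Q_0$. Also $|\phi(\zeta)|\le\|\operatorname{sdet}B_\zeta\|$. Taking expectations proves the lemma. ∎

**Lemma 8.** For $0<\lambda\le1/8$ we have $\mathbb E\,Q^\lambda\le n^{O(d)}\,\mathbb E\,Q_0^\lambda$, with an absolute implied constant.

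*Proof.* We first show that, for a complex $d\times d$ matrix $t$ with $\|t\|\le1$,
$$\mathbb E|p_B(t)|^{2\lambda}\le\mathbb E\,Q_0^\lambda. \tag{13}$$
By homogeneity assume $\|t\|=1$. Then $p_B(t)=\det(\sqrt{a_{ij}}\,h_{ij})$, where the $h_{ij}$ are independent centred complex-valued Gaussians with $\mathbb E|h_{ij}|^2=1$. They need not be rotation invariant.

Replace the $h_{ij}$ by independent standard complex Gaussians, one row at a time. Conditional on the other rows, the squared modulus of the determinant has the law of
$$\sigma^2\bigl(\mu\xi_1^2+(1-\mu)\xi_2^2\bigr)$$
for some $\mu\in[0,1]$, with independent standard real Gaussians $\xi_1,\xi_2$. The replacement preserves $\sigma^2$ and changes $\mu$ to $1/2$. The $\lambda$-th moment is concave in $\mu$ and symmetric about $1/2$, so it does not decrease. This proves (13).

Next we show that each entry of $\operatorname{sdet}B$ has the form
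$$\sum_{l=1}^{T}c_l\,p_B(t^{(l)}),\qquad T\le n^{O(d)},\quad |c_l|\le n^{O(d)},\quad\|t^{(l)}\|\le1, \tag{14}$$
where $c_l$ and $t^{(l)}$ do not depend on $B$.

We have $(I-X)^{-1}=\operatorname{adj}(I-X)/\det(I-X)$. Each entry of the adjugate is a signed sum of at most $(2d)^d$ squarefree monomials $N$, each of some degree $j<d$. By (3), (5) and (7), such a monomial contributes
$$\frac1{n!}\mathbb E\,(N(\partial)p_B)(zz^*)=\frac{(n-j+d-1)!}{n!\,(d-1)!}\int_{\|v\|=1}(N(\partial)p_B)(vv^*)\,dv.$$
Here $z$ is a standard Gaussian vector in $\mathbb C^d$, and $dv$ is the uniform probability measure on the sphere. The prefactor is at most $(n+1)^d$.

The forms of bidegree $(n-j,n-j)$ in $(v,\bar v)$ have a basis of at most $(n+1)^{2d}$ real-valued functions. By Carathéodory's theorem, on this space the integral equals a fixed convex combination of at most $(n+1)^{2d}+1$ evaluations at unit vectors.

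Let $E_1,\dots,E_j$ be the distinct matrix units whose variables occur in $N$. Averaging over all $j$-tuples of $(n+1)$-st roots of unity gives
$$(N(\partial)p_B)(t)=\frac{n^{2j}}{(n+1)^j}\sum_{\zeta_1,\dots,\zeta_j}\bar\zeta_1\cdots\bar\zeta_j\;p_B\Bigl(t+n^{-2}\sum_{i=1}^j\zeta_iE_i\Bigr).$$
For $t=vv^*$ these points have norm at most $1+1/n$. Rescaling them into the unit ball multiplies the coefficients by at most $(1+1/n)^n\le e$. This proves (14).

The lemma follows from (13), (14) and the subadditivity of $x^\lambda$ and $x^{2\lambda}$ on $[0,\infty)$. ∎

**Proof of (2).** For $0<\lambda\le1/8$, Lemmas 6–8 give
$$\mathbb E\,Q^\lambda\le n^{O(d)}e^{\lambda\Lambda+C_0n\lambda^2},\qquad \mathbb E\,Q^{-\lambda}\le e^{-\lambda\Lambda+C_0n\lambda^2}.$$
Markov's inequality with $\lambda=\varepsilon/(2C_0)$ yields (2), with $c=1/(4C_0)$.

**The behaviour of $\alpha$.** Since $\mathbb E\log|g_{11}|^2=-\gamma$, we have $\Lambda(I)=-\gamma n$. Apply (2) to $A$ and to $I$, and take a union bound. For $d=o(n/\log n)$ this gives
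$$\frac1n\log\alpha-\frac{\Lambda(A)}n\longrightarrow\gamma\quad\text{in probability, uniformly in }A. \tag{15}$$

As in [B99], we have
$$\log\operatorname{per}A-\gamma n\le\Lambda(A)\le\log\operatorname{per}A. \tag{16}$$
The upper bound is Jensen's inequality, since $\mathbb E Q_0=\operatorname{per}A$. For the lower bound, let $R$ be a nonzero positive semidefinite Hermitian form in standard complex Gaussians. Diagonalization and concavity of the logarithm give $\mathbb E\log R\ge\log\mathbb ER-\gamma$. Apply this for $i=1,\dots,n$ to $\mathbb E[Q_0\mid\text{rows }1,\dots,i]$, viewed as a form in row $i$, and sum the results.

Together, (15) and (16) give the two-sided estimate in Theorem 3.

Finally, let $A$ be the all-ones matrix. By Gram–Schmidt, $Q_0$ is a product of independent Gamma variables of shapes $1,\dots,n$. With $\psi$ the digamma function,
$$\Lambda(A)=\sum_{k=1}^n\psi(k)=\log n!-O(\log n).$$
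Since $\operatorname{per}A=n!$, (15) gives $(\alpha/\operatorname{per}A)^{1/n}\to e^\gamma$ in probability. ∎

**Complex entries.** Theorem 3 also holds when the $U_{ij}$ have complex Gaussian entries, as in [MR]. In Lemma 7, take $v$ to be the first coordinate vector and write $U_{ij}=g_{ij}vv^*+U'_{ij}$. The rest of the proof is unchanged. So Conjecture 1 of [MR] is false as well.
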